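\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{\bf\normalsize UNDECIDABILITY OF THE EXTENSION PROBLEM\\
FOR PRINCIPAL GRAPHS OF SUBFACTORS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{ABSTRACT}
\begin{quote}\footnotesize
In this paper, we prove that no algorithm decides whether a given finite pair of graphs, called a weed, can be translated and extended to the principal graphs of a finite depth subfactor. The problem stays undecidable when the index is fixed to be $6$, and also when infinite depth is allowed. Consequently, no effective system of obstructions eliminates all the weeds which represent no finite depth subfactor. We also prove that no algorithm decides whether a linear inequality between Turaev-Viro-Ocneanu invariants of closed $3$-manifolds holds for all finite depth subfactors.
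\end{quote}

\section{Introduction}

In 1994, U. Haagerup \cite{Ha} began the classification of subfactors of index greater than $4$ by listing their possible principal graphs. Morrison and Snyder \cite{MS} turned his method into a procedure which produces two kinds of finite graph pairs. A {\it vine} stands for the pairs obtained from it by lengthening the initial arms. A {\it weed} stands for the pairs obtained by lengthening the initial arms and then continuing the graphs arbitrarily at greater depths. By examining the vines and weeds, the standard invariants have been classified up to index $5$ (see \cite{JMS}) and then up to index $5\frac14$ \cite{AMP}.

For vines there is a uniform method. Calegari, Morrison and Snyder \cite{CMS} showed that, outside types $A$ and $D$, the cyclotomicity of the index bounds the length of the initial arm effectively, and Penneys and Tener \cite{PT} implemented this bound. Weeds, on the other hand, have been eliminated by obstructions adapted to particular shapes, such as those in \cite{MPPS,Sn}. This leaves the problem whether there is a uniform method for weeds.

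Subfactors are known to be abundant at index $6$. Bisch and Haagerup \cite{BH} attached such a subfactor to every group generated by an element of order $3$ and an element of order $2$. Bisch, Nicoara and Popa \cite{BNP}, and Brothier and Vaes \cite{BV}, found large families of non-isomorphic subfactors of index $6$ with one standard invariant. However, the latter results concern infinite depth, and none of these works treats the decision problem. A weed specifies neither the index nor the length of the initial arm, and its edges carry no labels from which relations in a group could be read.

In this paper, we solve the problem in the negative. No algorithm decides whether a weed represents a finite depth subfactor, and no algorithm decides whether it represents any subfactor at all. Both statements hold with or without the restriction to index $6$ (see Theorem \ref{main}). It follows that every effective collection of obstructions is incomplete, and that the depth needed to complete a weed has no computable bound (see Corollary \ref{cor}). The proof constructs weeds which force a subfactor to be of Bisch-Haagerup type and force prescribed relations in its group. We then apply the theorems of Slobodskoi and of Novikov and Boone. Our method says nothing about indices between $5\frac14$ and $6$.

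Moreover, we treat the corresponding question for the Turaev-Viro-Ocneanu invariants of a subfactor. Using the $S$-matrix, we show that the linear inequalities which these invariants always satisfy cannot be recognized by an algorithm (see Theorem \ref{tv}).

The sections are arranged in the following way. Section 2 recalls weeds and the results from group theory that we use. In Section 3, we give conditions on a weed which force the Bisch-Haagerup structure. In Section 4, we construct special words in the $(2,3,7)$-triangle group. Section 5 proves the main theorem, and Section 6 deals with invariants of $3$-manifolds.

All subfactors below are of type II$_1$ and of finite index. Relative tensor products of bimodules are written by juxtaposition, and $d(\,\cdot\,)$ is the statistical dimension. Graphs may have multiple edges, and valences are counted with multiplicity. Background on subfactors, planar algebras and surfaces can be found in \cite{EK}, \cite{Jo} and \cite{FM}, respectively.

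\section{Principal Graphs and Weeds}

In this section, we fix the terminology, following \cite{MS}.

Let $N\subset M$ be a subfactor and put $X={}_NL^2(M)_M$. The even and odd vertices of the {\it principal graph} are the classes of the irreducible summands of $(X\bar X)^n$ and of $(X\bar X)^nX$ for $n\geq0$, respectively. An even vertex $U$ and an odd vertex $V$ are joined by $\dim\Hom(UX,V)$ edges. The root is the trivial bimodule, and the {\it depth} of a vertex is its distance from the root. Exchanging $X$ and $\bar X$ gives the {\it dual principal graph}. The squared norms of both graphs are at most $[M:N]$, and hence so are all valences. The subfactor has {\it finite depth} if these graphs are finite.

\begin{defn}\rm
A {\it weed} of depth $r$ is a pair $(\Gamma,\Gamma')$ of finite connected rooted bipartite graphs of depth $r$ together with duality data. The duality data consist of a depth preserving involution on the even vertices of each graph, and a depth preserving bijection between the two sets of odd vertices.

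The {\it translate by $2j$} is obtained by attaching a path with $2j$ edges to each root and moving the roots to the free ends. The weed {\it represents} $N\subset M$ if, for some $j\geq0$, its translate by $2j$ is isomorphic to the part of depth at most $r+2j$ of the two principal graphs of $N\subset M$, with duality given by conjugation.
\end{defn}

Our sources of undecidability are the following two theorems. The first comes from the work of Slobodskoi and Kharlampovich, and is stated in this form by Bridson and Wilton.

\begin{thm}[{\cite{Sl}, \cite{Kh}, \cite[Section 2]{BW}}]\label{slob}
There is a finitely presented group for which no algorithm decides whether a given word in the generators has non-trivial image in some finite quotient.
\end{thm}

\begin{thm}[{Novikov and Boone, see \cite[Chapter 12]{Ro}}]\label{nb}
There is a finitely presented group for which no algorithm decides whether a given word in the generators is non-trivial.
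\end{thm}

We also use a result of Ore \cite{Or}: every element of the alternating group $A_n$ with $n\geq5$, and every element of the symmetric group of a countably infinite set, is a commutator in that group. Thus every countable group $E$ embeds in a group $E^*$ all of whose elements are commutators, and $E^*$ can be taken finite if $E$ is finite.

\section{Weeds Associated with Bisch-Haagerup Subfactors}

Let $N\subset P\subset M$ be factors, and put $\iota={}_NL^2(P)_P$ and $\kappa={}_PL^2(M)_M$, so that $X=\iota\kappa$. We say that $N\subset M$ is of {\it Bisch-Haagerup type} if $P$ can be chosen so that
$$\bar\iota\iota\cong1\oplus\alpha\oplus\alpha^2,\qquad \kappa\bar\kappa\cong1\oplus\beta,$$
where $\alpha$ and $\beta$ are invertible $P$-$P$ bimodules of orders $3$ and $2$. The index is then $6$. We denote by $G$ the group generated by the classes of $\alpha$ and $\beta$, and put $K=\langle\alpha\rangle$ and $H=\langle\beta\rangle$. Every group $G$ generated by two elements of orders $3$ and $2$ occurs: take an outer action of $G$ on the hyperfinite factor $R$, and form $R^K\subset R\subset R\rtimes H$ \cite{BH}.

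The group $G$ acts on $\Omega=K\backslash G$ from the right. Let $D(G)$ be the bipartite graph whose edges are the points of $\Omega$, whose even vertices are the $\alpha$-orbits, and whose odd vertices are the $\beta$-orbits. Since $|K|$ is odd, every $\beta$-orbit has two points. Part (1) of the next lemma is a special case of the computation in \cite{BH}.

\begin{lem}\label{graph}
Let $N\subset M$ be of Bisch-Haagerup type.
\begin{enumerate}
\item[(1)] The principal graph is obtained from $D(G)$ by replacing each even vertex of valence $1$, together with its edge, by three copies. The root is one of the copies of the orbit $\{K\}$. In particular, $N\subset M$ is irreducible, and it has finite depth if and only if $G$ is finite.
\item[(2)] The number of closed walks of length $2n$ at the root is
$$W_n(G)=\#\{(k_1,h_1,\dots,k_n,h_n)\in(K\times H)^n\mid k_1h_1\cdots k_nh_n=1\}.$$
\item[(3)] We have $(\alpha\beta)^7=1$ if and only if $W_7(G)\equiv3\pmod7$.
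\end{enumerate}
\end{lem}

\begin{proof}
(1) The vertices are the irreducible summands of $\iota g\bar\iota$ and $\iota g\kappa$ for $g\in G$. Frobenius reciprocity gives
\begin{align*}
\dim\Hom(\iota g\kappa,\iota g'\kappa)&=\#\{(k,h)\in K\times H\mid g=kg'h\},\\
\dim\Hom(\iota g\bar\iota,\iota g'\bar\iota)&=\#\{(k,k')\in K\times K\mid g=kg'k'\}.
\end{align*}
So the bimodules $\iota g\kappa$ are irreducible and are indexed by $K\backslash G/H$, and the bimodules $\iota g\bar\iota$ for different double cosets $KgK$ have no common summand. Moreover,
$$(\iota g\bar\iota)X\cong\iota g\kappa\oplus\iota g\alpha\kappa\oplus\iota g\alpha^2\kappa.$$
If $Kg\alpha\neq Kg$, then $\iota g\bar\iota$ is irreducible, and its three edges correspond to $Kg$, $Kg\alpha$ and $Kg\alpha^2$. If $Kg\alpha=Kg$, then its endomorphism algebra has dimension $3$, so it is a sum of three inequivalent irreducible bimodules. The displayed formula then shows that each of them is joined only to $\iota g\kappa$, by a single edge.

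(2) The number in question is
$$\dim\Hom(1,(\iota\kappa\bar\kappa\bar\iota)^n)=\dim\Hom(1,(\bar\iota\iota\kappa\bar\kappa)^n)=W_n(G).$$

(3) The group $\Z/7\Z$ acts by cyclic shifts on the set counted by $W_7(G)$. Hence $W_7(G)$ is congruent modulo $7$ to the number of pairs $(k,h)$ with $(kh)^7=1$. These pairs are $(1,1)$ and $(\alpha^{\pm1},\beta)$ if $(\alpha\beta)^7=1$, and only $(1,1)$ otherwise.
\end{proof}

\begin{defn}\rm
A weed $(\Gamma,\Gamma')$ of depth $r\geq7$ is a {\it Hurwitz weed} if it has the following properties.
\begin{enumerate}
\item[(H1)] The root of $\Gamma$ has valence $1$. Its neighbor is joined by single edges to exactly three vertices of depth $2$, and these have valences $1$, $1$ and $3$.
\item[(H2)] $\Gamma'$ has a self-dual vertex of depth $2$ and valence $1$.
\item[(H3)] $\|\Gamma\|^2>28/5$.
\item[(H4)] The number of closed walks of length $14$ at the root of $\Gamma$ is congruent to $3$ modulo $7$.
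\end{enumerate}
\end{defn}

We first exclude translations. The argument is a variant of the triple point obstructions of \cite{Ha,MPPS}, in the rotational form of \cite{Sn}.

\begin{lem}\label{translate}
If a Hurwitz weed represents a subfactor through its translate by $2j$, then $j=0$.
\end{lem}

\begin{proof}
Suppose that $n=2j+2\geq4$. The subfactor is irreducible, so its planar algebra is spherical. Let $x=[M:N]$, so that $x>28/5$ by (H3). Let $[m]$ be the quantum integers with $[2]=\sqrt{x}$, and let $f^{(m)}$ be the Jones-Wenzl projections, of trace $[m+1]$. The principal graph is a path up to depth $n-1$, and hence so is the dual principal graph.

By (H1), the projection $f^{(n)}$ on $(X\bar X)^{n/2}$ is the sum of three minimal central projections, which belong to the vertices $U_1,U_2,Y$ of depth $n$. Since $U_1$ and $U_2$ have valence $1$,
$$d(U_1)=d(U_2)=a:=[n]/[2],\qquad d(Y)=[n+1]-2a.$$
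Let $A$ be the vertex given by (H2). It has depth $n$ and dimension $a$. Let $w:A\to(\bar XX)^{n/2}$ be an isometry, and put $p=ww^*\leq f^{(n)}$.

Since $A$ is self-dual and has valence $1$, both $A\bar X$ and $XA$ are irreducible, and they are isomorphic to the ranges of $f^{(n-1)}$ for the two shadings. Bending the last string of $w^*$ therefore gives a multiple $w''$ of a coisometry onto $A\bar X$ with support $f^{(n-1)}$. Likewise, bending the first string of $w$ gives a multiple $w'$ of an isometry from $XA$ with range $f^{(n-1)}$. The one-click rotation of $p$ is the endomorphism
$$\mathcal F(p)=(w'\otimes1)(1\otimes w'')$$
of $(X\bar X)^{n/2}$. Thus $\mathcal F(p)=cv$ with $c>0$, $v^*v=1\otimes f^{(n-1)}$ and $vv^*=f^{(n-1)}\otimes1$. The rotation preserves the trace inner product, so $c^2[2][n]=a$, that is, $c=1/[2]$.

The operator $v$ acts on $U_1,U_2,Y$ by scalars $\zeta_1,\zeta_2,\zeta_3$ of modulus $1$. Hence
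$$\langle\mathcal F(p),f^{(n)}\rangle=\bigl(\zeta_1a+\zeta_2a+\zeta_3d(Y)\bigr)/[2].$$
On the other hand, this number equals $\langle p,\mathcal F^{-1}(f^{(n)})\rangle$. The projection $p$ annihilates every Temperley-Lieb diagram except the identity. The coefficient in $f^{(n)}$ of the one-click rotation of the identity is $\pm1/[n]$. So the number has modulus $a/[n]=1/[2]$.

The triangle inequality now gives $d(Y)\leq2a+1$. After multiplication by $[2]$, this reads
\begin{equation}\label{eq1}
D_n:=[n+2]-3[n]\leq[2].
\end{equation}
We have $D_2=(x-5)[2]\geq\frac35[2]$. For even $m\geq4$, the recursion $[m+2]=(x-2)[m]-[m-2]$ gives
$$D_m=\bigl(x-\tfrac{16}3\bigr)[m]+\tfrac13D_{m-2},$$
and $[m]\geq[4]\geq\frac{18}5[2]$. By induction,
$$D_m\geq\bigl(\tfrac4{15}\cdot\tfrac{18}5+\tfrac15\bigr)[2]=\tfrac{29}{25}[2]$$
for all even $m\geq4$. This contradicts (\ref{eq1}).
\end{proof}

\begin{prop}\label{force}
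Every subfactor represented by a Hurwitz weed is represented without translation and is of Bisch-Haagerup type, with $(\alpha\beta)^7=1$.
\end{prop}

\begin{proof}
By Lemma \ref{translate} and (H1), the bimodule $X$ is irreducible and
$$X\bar X\cong1\oplus U_1\oplus U_2\oplus Y,$$
where $U_iX\cong X$ and $YX$ has length $3$. So the invertible summands of $X\bar X$ are $1,U_1,U_2$. They form the stabilizer of $X$, a group of order $3$. They are implemented by unitaries in the normalizer of $N$ in $M$ \cite{PP}, and these unitaries generate with $N$ an intermediate factor $P\cong N\rtimes\Z/3\Z$. Thus $\iota\bar\iota\cong1\oplus U_1\oplus U_2$ and $\bar\iota\iota\cong1\oplus\alpha\oplus\alpha^2$, where $\alpha$ is given by the dual action.

Write $\kappa\bar\kappa\cong1\oplus\eta$. Then $Y\cong\iota\eta\bar\iota$, and
$$YX\cong\iota\eta\kappa\oplus\iota\eta\alpha\kappa\oplus\iota\eta\alpha^2\kappa.$$
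Since the length is $3$, the bimodule $\iota\eta\kappa$ is irreducible. It contains $\iota\kappa$ by Frobenius reciprocity, so $d(\eta)=1$. Furthermore, $\eta$ is self-dual, and it is non-trivial because $\kappa$ is irreducible. Hence $\beta=\eta$ has order $2$. The last assertion follows from (H4) and Lemma \ref{graph}(3).
\end{proof}

We also need a converse.

\begin{lem}\label{converse}
There is a constant $r_0$ with the following property. Let $N\subset M$ be of Bisch-Haagerup type with $(\alpha\beta)^7=1$, and suppose that both principal graphs have depth at least $r\geq r_0$. Then their parts of depth at most $r$ form a Hurwitz weed.
\end{lem}

\begin{proof}
If $\beta$ normalized $K$, then $|G|=6$, which is impossible since $\alpha\beta$ has order $7$. So $\alpha$ moves $K\beta$, and (H1) follows from Lemma \ref{graph}(1). As $[M:P]=2$, the bimodule $\bar\kappa\kappa\subset\bar XX$ contains an invertible bimodule of order $2$, which gives (H2). Lemma \ref{graph}(3) gives (H4).

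For the truncated principal graph $\Gamma$ we have
$$\|\Gamma\|^{2r}\geq W_r(G)\geq W_r(K*H).$$
As $r\to\infty$, the number $W_r(K*H)^{1/r}$ tends to the squared norm of the principal graph for the free product $K*H$. That graph contains arbitrarily large balls of the subdivided trivalent tree, whose norm is $1+\sqrt2$. Since $(1+\sqrt2)^2>28/5$, condition (H3) holds for all large $r$, independently of $G$.
\end{proof}

\section{Words in the $(2,3,7)$-Triangle Group}

In this section, we work in the group
$$\Delta=\langle\alpha,\beta\mid\alpha^3=\beta^2=(\alpha\beta)^7=1\rangle,$$
and we again write $K=\langle\alpha\rangle$. This group is perfect and residually finite. It is the group of orientation preserving symmetries of the tiling of the hyperbolic plane $\mathbb H^2$ by regular heptagons, three at each vertex. It acts simply transitively on the oriented edges, and $K$ is the stabilizer of a vertex $o$.

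A {\it word} means a word in the letters $\alpha,\alpha^{-1},\beta$, unless other letters are named. A {\it mixed word} is one of the $126$ words
$$\alpha^{\varepsilon_1}\beta\alpha^{\varepsilon_2}\beta\cdots\alpha^{\varepsilon_7}\beta
\qquad(\varepsilon_i=\pm1,\ \text{not all equal}).$$

\begin{lem}\label{mixed}
No mixed word is trivial in $\Delta$.
\end{lem}

\begin{proof}
A trivial word of this shape gives a closed walk of length $7$ in the tiling, without backtracking, which turns left or right according to the signs $\varepsilon_i$. The walk contains a simple cycle, and this cycle bounds a disc made of $m\geq1$ heptagons. Let $v_i$ be the number of boundary vertices which have valence $i$ in the disc. Euler's formula gives $v_2-v_3=m+6$. Since $v_2+v_3\leq7$, we obtain $m=1$. So the walk goes around one heptagon, and all the signs are equal.
\end{proof}

Let $\mathcal W\subset\Delta\setminus\{1\}$ be the finite set consisting of the mixed words and of the elements $v\alpha v^{-1}$, where $v$ is a word of length at most $14$. Given a normal subgroup $\Lambda$ of $\Delta$, we call $g\in\Delta$ {\it good} if $gwg^{-1}\notin K\Lambda$ for all $w\in\mathcal W$. This property depends only on the coset $g\Lambda$.

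\begin{lem}\label{good}
There are torsion free normal subgroups $\Lambda\subset\Delta$, of finite and arbitrarily large index, with the following property. For a suitable $g_0\in\Delta$, every element of $\Lambda$ is represented by a word $t$ such that $g_0t'$ is good for every initial segment $t'$ of $t$.
\end{lem}

\begin{proof}
We first fix some constants which do not depend on $\Lambda$.
\begin{itemize}
\item Every point of $\mathbb H^2$ is within some distance $c_1$ of the orbit $\Delta o$.
\item Since the action is proper, there is $c_2$ such that any $g,g'$ with $\operatorname{dist}(go,g'o)\leq2c_1+1$ are joined by a path in the Cayley graph all of whose vertices $g''$ satisfy $\operatorname{dist}(g''o,go)\leq c_2$.
\item Each $w\in\mathcal W$ of order $3$ can be written as $u_w\alpha^{\pm1}u_w^{-1}$. Let $c_3$ be the maximum of $\operatorname{dist}(o,u_wo)$.
\end{itemize}
Put $c=c_1+c_2+c_3+1$. By residual finiteness, we can choose a torsion free normal subgroup $\Lambda$ of large finite index which contains none of the following non-trivial elements:
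\begin{itemize}
\item $w^3$, for $w\in\mathcal W$ with $w^3\neq1$;
\item $g\alpha g^{-1}k$, for $k\in K$ and $g\notin K$ with $\operatorname{dist}(o,go)\leq2c+1$.
\end{itemize}
Let $\mathcal N$ be the normalizer of $K\Lambda$ in $\Delta$. By the second condition, distinct points of $\mathcal No$ are more than $2c+1$ apart.

Suppose that $g$ is not good, say $gwg^{-1}\in K\Lambda$. Then $w^3\in\Lambda$, so $w$ has order $3$ and $gu_w\in\mathcal N$. Hence $go$ is within $c_3$ of $\mathcal No$.

Let $O$ be the complement in $\mathbb H^2$ of the open discs of radius $c$ centered at the points of $\mathcal No$. These discs are uniformly separated, so $O$ is non-empty and path connected. It is also $\Lambda$-invariant. Choose $z\in O$ and $g_0\in\Delta$ with $\operatorname{dist}(g_0o,z)\leq c_1$.

For $t\in\Lambda$, the point $g_0tg_0^{-1}z$ lies in $O$ and is within $c_1$ of $g_0to$. Join it to $z$ by a path in $O$, and divide the path into pieces of diameter at most $1$. Approximating the division points by points of $\Delta o$, we obtain a path from $g_0$ to $g_0t$ in the Cayley graph such that $go$ is within $c_1+c_2$ of $O$ for each of its vertices $g$. Such a point $go$ is farther than $c_3$ from $\mathcal No$. So all the vertices of this path are good.
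\end{proof}

Fix $k\geq1$, and choose $\Lambda$ as in Lemma \ref{good} so that the closed surface $\Lambda\backslash\mathbb H^2$ has genus $\gamma\geq4k+1$. The next proposition places an arbitrary $k$-generator group inside a quotient of $\Delta$ by means of fixed elements. The use of commutators in a wreath product for such a purpose goes back to B. H. Neumann and H. Neumann \cite{NN}.

\begin{prop}\label{universal}
There are $t_1,\dots,t_k\in\Lambda$ with the following property. For every group $E$ generated by elements $e_1,\dots,e_k$, there is a normal subgroup $\Lambda_E$ of $\Delta$, contained in $\Lambda$, such that
$$v(t_1,\dots,t_k)\in\Lambda_E\iff v(e_1,\dots,e_k)=1$$
for every element $v$ of the free group of rank $k$. If $E$ is finite, then $\Lambda_E$ can be chosen of finite and arbitrarily large index.
\end{prop}

\begin{proof}
First, we choose a free quotient of $\Lambda$. The group $Q=\Delta/\Lambda$ acts faithfully on $H_1(\Lambda;\mathbb Q)$, because $\gamma\geq2$, and it preserves the intersection form. No element of $Q$ acts as $-1$. Indeed, such an element would be a central involution, and it would have a fixed point on the surface by the Lefschetz formula. It would thus be the image of $\beta$. Then $Q$ would be abelian and perfect, hence trivial, which is absurd.

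We can therefore choose a primitive class $b\in H_1(\Lambda;\Z)$ which is not an eigenvector of any $q\neq1$ in $Q$. There is a rational Lagrangian subspace $V$ which contains $b$ and contains no $qb$ with $q\neq1$. To see this, note that $b^\perp/\mathbb Qb$ has infinitely many pairwise transverse rational Lagrangians, while only finitely many non-zero vectors have to be avoided.

Extend $b=b_1$ to a basis $b_1,\dots,b_\gamma$ of $V\cap H_1(\Lambda;\Z)$, and then to a symplectic basis of $H_1(\Lambda;\Z)$. Every symplectic basis comes from a standard generating system of the surface group \cite[Chapter 6]{FM}. Killing the generators which correspond to the $b_i$, we obtain an epimorphism
$$\pi:\Lambda\longrightarrow F=\langle x,y_1,\dots,y_{\gamma-1}\rangle$$
onto a free group. Its kernel maps onto $V\cap H_1(\Lambda;\Z)$, and the exponent sum of $x$ in $\pi(g)$ is, up to sign, the intersection number of $g$ with $b$.

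Let $q_0=1,q_1,\dots,q_m\in\Delta$ represent the elements of $Q$. Put $\pi_j(g)=\pi(q_jgq_j^{-1})$, and let $\chi_j(g)$ be the exponent sum of $x$ in $\pi_j(g)$. For $j\geq1$, the homomorphism $\chi_j$ does not vanish on $V$, since $q_j^{-1}b\notin V=V^\perp$. Hence there is $h\in\ker\pi$ with $\chi_j(h)\neq0$ for all $j\geq1$.

Next, we define the elements $t_i$. Choose $s_i,s_i'\in[\Lambda,\Lambda]$ with
$$\pi(s_i)=[y_{4i-3},y_{4i-2}],\qquad\pi(s_i')=[y_{4i-1},y_{4i}]\qquad(1\leq i\leq k).$$
All the elements $\pi_j(s_i)$ and $\pi_j(s_i')$ have exponent sum zero in $x$. So, for some integer $B$, they lie in the subgroup generated by the $x^\nu y_lx^{-\nu}$ with $|\nu|\leq B$. Put $n=2B+1$, fix an integer $\ell>2B+n\max_j|\chi_j(h)|$, and set
$$t_i=[s_i,\,h^ns_i'h^{-n}].$$

Now let $E$ be given, and embed it in a group $E^*$ as in Section 2. Choose $\bar y_1,\dots,\bar y_{\gamma-1}\in E^*$ with
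$$\bigl[[\bar y_{4i-3},\bar y_{4i-2}],[\bar y_{4i-1},\bar y_{4i}]\bigr]=e_i\qquad(1\leq i\leq k).$$
Let $\psi:F\to E^*\wr\Z/\ell\Z$ send $x$ to the shift and $y_l$ to the element $\bar y_l$ placed in coordinate $0$. Since $\pi(h)=1$, the element $\psi\pi_0(t_i)$ is $e_i$ placed in coordinate $0$.

Let $j\geq1$. The elements $\psi\pi_j(s_i)$ and $\psi\pi_j(h^ns_i'h^{-n})$ lie in the base group. They are supported in $[-B,B]$ and in $[-B,B]+n\chi_j(h)$, respectively, and these sets are disjoint modulo $\ell$. Hence $\psi\pi_j(t_i)=1$.

It follows that $\Lambda_E=\bigcap_j\ker(\psi\pi_j)$ satisfies the required equivalence. It is the intersection of all conjugates of $\ker(\psi\pi)$ in $\Delta$, so it is normal, and it has finite index if $E^*$ is finite. Finally, all $t_i$ lie in $[\Lambda,\Lambda]$. So we may enlarge the index, without affecting the equivalence, by intersecting with the kernel of $\Lambda\to H_1(\Lambda;\Z/\nu\Z)$ for large $\nu$.
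\end{proof}

\section{Undecidability of the Extension Problem}

We can now state our main result.

\begin{thm}\label{main}
There is no algorithm which decides whether a given weed represents a member of $\mathcal S$, if $\mathcal S$ is either of the following.
\begin{enumerate}
\item[(1)] Any class of finite depth subfactors which contains all irreducible hyperfinite subfactors of index $6$ and finite depth.
\item[(2)] Any class of subfactors which contains all irreducible hyperfinite subfactors of index $6$.
\end{enumerate}
\end{thm}

To prove it, we describe how words are read on a graph. Let $\Gamma$ be a rooted bipartite graph of depth $r$. An edge is {\it free} if both of its ends have depth less than $r$ and its even end has valence $3$. A {\it rotation system} is a choice of a cyclic order of the edges at each even vertex of valence $3$.

Given a rotation system and a free edge $e$, let $e\alpha$ and $e\alpha^{-1}$ be the next and the previous edge at the even end of $e$. If the odd end of $e$ has valence $2$, let $e\beta$ be the other edge there. A word can be {\it traced} from $e$ if all of its steps are defined and all edges met, including the first and the last, are free. We call $e$ {\it regular} if every word of length at most $14$ can be traced from $e$, and no mixed word leads from $e$ back to $e$.

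Fix a finitely presented group $\Pi=\langle a_1,\dots,a_k\mid\mathcal R\rangle$, and put
$$\mathcal R^+=\mathcal R\cup\{a_i\rho a_i^{-1}\mid\rho\in\mathcal R,\ 1\leq i\leq k\}.$$
Fix $\Lambda$, $g_0$ and $t_1,\dots,t_k$ as in Section 4. Fix also a word for $g_0$, and for each $t_i$ a word as in Lemma \ref{good}. For a word $v$ in the $a_i^{\pm1}$, let $v(t)$ be the word obtained by substituting these words and their formal inverses, without cancellation. Since the $t_i$ lie in $\Lambda$, the element $g_0t'$ is good for every initial segment $t'$ of $v(t)$.

Let $u$ be a word in the $a_i^{\pm1}$. Let $L$ be the maximal length of $v(t)$ for $v\in\mathcal R^+\cup\{u\}$, let $|g_0|$ be the length of the word for $g_0$, and put
$$r(u)=\max\{r_0,\ 2(|g_0|+L)+40\}.$$

\begin{defn}\rm
A {\it witness} for $u$ is a Hurwitz weed $(\Gamma,\Gamma')$ of depth $r(u)$, with all valences at most $6$, such that $\Gamma$ admits a rotation system and an edge $e_0$ with the following properties.
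\begin{enumerate}
\item[(W1)] For every $v\in\mathcal R^+\cup\{u\}$, the word $v(t)$ can be traced from $e_0$, and all edges met are regular.
\item[(W2)] We have $e_0v(t)=e_0$ for every $v\in\mathcal R^+$, and $e_0u(t)\neq e_0$.
\end{enumerate}
\end{defn}

There are finitely many weeds of depth $r(u)$ with valences at most $6$, and each of the conditions can be checked by a finite computation. So the list of all witnesses for $u$ is computable from $u$.

\begin{prop}\label{sound}
If a witness for $u$ represents a subfactor, then $u\neq1$ in $\Pi$. If it represents a finite depth subfactor, then $u$ has non-trivial image in a finite quotient of $\Pi$.
\end{prop}

\begin{proof}
By Proposition \ref{force}, the subfactor is of Bisch-Haagerup type with $(\alpha\beta)^7=1$ in its group $G$, and $\Gamma$ is the truncation of its principal graph. By Lemma \ref{graph}, we may regard the free edges of $\Gamma$ as points of $\Omega=K\backslash G$.

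Whenever the letter $\beta$ can be traced from a free edge, it agrees with the action of $\beta\in G$. At the even end of a free edge $e$, the action of $\alpha\in G$ defines a cyclic order. Put $\varepsilon(e)=1$ if this is the order of the given rotation system, and $\varepsilon(e)=-1$ otherwise. The sign depends only on the even end of $e$.

We claim that $\varepsilon(e)=\varepsilon(e\beta)$ for every regular edge $e$. Put $e^{(0)}=e$, and define by tracing
$$\varepsilon_i=\varepsilon(e^{(i-1)}),\qquad e^{(i)}=e^{(i-1)}\alpha^{\varepsilon_i}\beta\qquad(1\leq i\leq7).$$
Each of these steps is the action of $\alpha\beta\in G$, so $e^{(7)}=e$. Since $e$ is regular, all the $\varepsilon_i$ are equal. We have $\varepsilon_1=\varepsilon(e)$. We also have $\varepsilon_7=\varepsilon(e\beta)$, because $e^{(6)}\alpha^{\varepsilon_7}=e\beta$. This proves the claim.

Hence $\varepsilon$ is constant along all the paths in (W1). After replacing the generator $\alpha$ of $G$ by its inverse if necessary, tracing these words from $e_0$ agrees with the action of $G$.

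Let $f$ be the homomorphism from the free group on the $a_i$ to $G$ which sends $a_i$ to the value of the word $t_i$. Let $C\subset G$ be the stabilizer of $e_0$, which is a conjugate of $K$. Condition (W2) says that
$$f(\mathcal R^+)\subset C,\qquad f(u)\notin C.$$
Let $C_0$ be the subgroup generated by $f(\mathcal R)$. Since $|C|=3$, it is either trivial or equal to $C$. In the second case some $f(\rho)$ generates $C$, and $f(a_i\rho a_i^{-1})\in C$ shows that $f(a_i)$ normalizes $C$. So $C_0$ is normal in $\operatorname{Im}f$ in both cases.

Thus $f$ induces a homomorphism $\Pi\to(\operatorname{Im}f)/C_0$ under which $u$ is non-trivial. If the subfactor has finite depth, then $G$ is finite by Lemma \ref{graph}(1), and so is this quotient.
\end{proof}

\begin{prop}\label{complete}
If $u$ has non-trivial image in a quotient $E$ of $\Pi$, then some witness for $u$ represents an irreducible hyperfinite subfactor of index $6$. If $E$ is finite, then this subfactor can be chosen of finite depth.
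\end{prop}

\begin{proof}
Apply Proposition \ref{universal} to the images of the $a_i$ in $E$, and put $G=\Delta/\Lambda_E$. Since $\Lambda$ is torsion free, $\alpha$ and $\beta$ have orders $3$ and $2$ in $G$. Consider the subfactor $R^K\subset R\rtimes H$. If $E$ is finite, we choose $G$ finite and so large that both principal graphs have depth at least $r(u)$. This is possible because their valences are at most $6$. If $E$ is infinite, then so are $G$ and the two graphs.

By Lemma \ref{converse}, the truncation at depth $r(u)$ is a Hurwitz weed. We use the rotation system given by the action of $\alpha$, and put $e_0=Kg_0$.

The points of $\Omega$ met by the words in (W1) are of the form $Kg$, where $g$ is good and has length at most $|g_0|+L$. No element of $\mathcal W$ fixes such a point, because $\Lambda_E\subset\Lambda$. So no mixed word fixes $Kg$, and $\alpha$ moves $Kgv$ for every word $v$ of length at most $14$. The ends of the edge $Kgv$ have depth at most $2(|g_0|+L+14)+2<r(u)$. Hence $Kg$ is a regular edge, and (W1) holds.

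For $v\in\mathcal R^+$ we have $v(t)=1$ in $G$. On the other hand, $u(t)$ is a non-trivial element of $\Lambda/\Lambda_E$. This subgroup meets the stabilizer $g_0^{-1}Kg_0$ of $e_0$ trivially, since $K$ injects into $\Delta/\Lambda$. Hence (W2) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In case (1), let $\Pi$ be the group of Theorem \ref{slob}. By Propositions \ref{sound} and \ref{complete}, a word $u$ has non-trivial image in a finite quotient of $\Pi$ if and only if some witness for $u$ represents a member of $\mathcal S$. The finite list of witnesses is computable from $u$. So an algorithm for weeds would contradict Theorem \ref{slob}.

In case (2), let $\Pi$ be the group of Theorem \ref{nb}. The same propositions show that $u\neq1$ in $\Pi$ if and only if some witness for $u$ represents a member of $\mathcal S$, and we conclude in the same way.
\end{proof}

\begin{cor}\label{cor}
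\begin{enumerate}
\item[(1)] The set of weeds which represent no finite depth subfactor is not recursively enumerable.
\item[(2)] There is no computable function $b$ such that every weed of depth $r$ which represents a finite depth subfactor of index $6$ also represents one of depth at most $b(r)$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\Pi$ be the group of Theorem \ref{slob}, and let $Z$ be the set of words with non-trivial image in some finite quotient. This set is recursively enumerable and not recursive.

(1) A word lies outside $Z$ if and only if none of its witnesses represents a finite depth subfactor. So an enumeration of such weeds would give an enumeration of the complement of $Z$.

(2) Suppose that $b$ exists, and let $u\in Z$. Then some witness for $u$ represents a subfactor of depth at most $b(r(u))$. By Lemma \ref{graph}, its group has order at most $3\cdot6^{b(r(u))+1}$. By the proof of Proposition \ref{sound}, the word $u$ is non-trivial in a quotient of $\Pi$ of at most this order. Checking all such quotients would decide membership in $Z$.
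\end{proof}

Part (1) means that any effectively given collection of valid obstructions misses some weed which represents no finite depth subfactor.

\section{Inequalities between Turaev-Viro-Ocneanu Invariants}

A finite depth subfactor gives the Turaev-Viro-Ocneanu invariant $Z(M)$ of a closed oriented $3$-manifold $M$. In this section, we ask which inequalities hold between these numbers for all subfactors. Hatami and Norine \cite{HN} reduced Hilbert's tenth problem to the analogous question for homomorphism densities of graphs, and we borrow this strategy. Our integer variables are multiplicities in the first row of the $S$-matrix.

We recall the facts that we need. Let $\lambda$ be the global index. The $S$-matrix of the theory is the one on the center of the tube algebra \cite{KSW,SW}, and $Z$ is the Reshetikhin-Turaev invariant of the quantum double \cite{KSW,TV}. In particular, $S_{0i}=d_i/\lambda$, where the $d_i$ are the dimensions of the simple objects of the quantum double. We have
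$$Z(S^2\times S^1)=1,\qquad Z(M\#M')=\lambda Z(M)Z(M').$$
For the closed surface $\Sigma_{g+1}$ of genus $g+1$, the Verlinde formula reads
\begin{equation}\label{eq2}
z_g:=Z(\Sigma_{g+1}\times S^1)=\sum_iS_{0i}^{-2g}\qquad(g\geq0).
\end{equation}
Each $z_g$ is the dimension of a state space, so it is an integer.

\begin{thm}\label{tv}
There is no algorithm which decides, for given integers $c_j$ and closed connected oriented $3$-manifolds $M_j$, whether
$$\sum_jc_jZ(M_j)\geq0$$
holds for all finite depth subfactors. This remains true if each $M_j$ is required to be a connected sum of products of a surface with a circle.
\end{thm}

Let $f_1,\dots,f_s$ be the distinct values of $S_{0i}^{-2}$, and let $m_\nu$ be the number of indices $i$ with $S_{0i}^{-2}=f_\nu$. We call $m_1,\dots,m_s$ the {\it multiplicities} of the subfactor.

\begin{lem}\label{hankel}
From $s\geq1$ and an integer polynomial $P$ in $k$ variables, one can compute an inequality as in Theorem \ref{tv} with the following property. It fails for a subfactor if and only if the subfactor has exactly $s$ multiplicities and $P(m_{\nu_1},\dots,m_{\nu_k})=0$ for some $\nu_1,\dots,\nu_k$.
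\end{lem}

\begin{proof}
By (\ref{eq2}), we have $z_g=\sum_\nu m_\nu f_\nu^g$. Put $H_n=\det(z_{i+j})_{0\leq i,j<n}$. By the Cauchy-Binet formula, the number of multiplicities is $s$ if and only if $H_s\neq0$ and $H_{s+1}=0$.

Suppose that this is the case. Consider the $s\times s$ matrices $A=(z_{i+j})$, $A'=(z_{i+j+1})$ and $V=(f_\nu^i)$. Then
$$A=V\operatorname{diag}(m_\nu)V^{T},\qquad A'A^{-1}=V\operatorname{diag}(f_\nu)V^{-1}.$$
Hence the matrix $B=\bigl(\Tr((A'A^{-1})^{i+j})\bigr)_{0\leq i,j<s}$ equals $VV^{T}$, and $BA^{-1}$ has the eigenvalues $1/m_\nu$. The entries of $BA^{-1}$ are explicit integer polynomials in the $z_g$ and $1/H_s$.

The product of $P(m_{\nu_1},\dots,m_{\nu_k})$ over all $(\nu_1,\dots,\nu_k)$, divided by a large power of $m_1\cdots m_s$, is a symmetric integer polynomial in the $1/m_\nu$. It is therefore equal to $\Phi/H_s^e$ for a computable integer polynomial $\Phi$ in the $z_g$ and some $e$. Since all the $z_g$ are integers, the inequality
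$$H_s^2\,(H_{s+1}^2+\Phi^2-1)\geq0$$
fails exactly when $H_s\neq0$ and $H_{s+1}=\Phi=0$. This is the stated condition.

Finally, we make the left-hand side homogeneous, of degree $n$ say, by inserting factors $Z(S^2\times S^1)=1$. After multiplication by $\lambda^{n-1}>0$, each monomial becomes the invariant of a connected sum.
\end{proof}

\begin{lem}\label{dihedral}
Let $n_i=2a_i+1\geq3$ $(1\leq i\leq k)$ be distinct odd integers with $\max n_i<3\min n_i$. Then there is a finite depth subfactor with at most $3^k$ multiplicities, among which are the numbers $2^{k+1}T(a_i)$, where $T(a)=a(a+1)/2$.
\end{lem}

\begin{proof}
Take $R^G\subset R$, where $G$ is the product of the dihedral groups of orders $2n_i$. Its quantum double is the product of the doubles of these groups. The double of the $i$-th factor has two simple objects of dimension $1$, two of dimension $n_i$, and $(n_i^2-1)/2=4T(a_i)$ of dimension $2$. So at most $3^k$ dimensions occur.

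Consider a simple object of dimension $2\prod_{j\neq i}n_j$. Exactly one of its factors, say the $l$-th, has dimension $2$. If $J$ is the set of factors of dimension $1$, then $n_i=n_l\prod_{j\in J}n_j$. Our assumptions force $J=\emptyset$ and $l=i$. Hence there are $2^{k-1}\cdot4T(a_i)$ such objects.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tv}]
By Matiyasevich's theorem \cite{Ma}, no algorithm decides whether an integer polynomial $F(x_1,\dots,x_n)$ has an integer zero. Given $F$, put $k=4n$ and $c=2^{k+1}$. Define linear forms
$$l_j(m)=m_{4j-3}-m_{4j-2}-m_{4j-1}+m_{4j}\qquad(1\leq j\leq n)$$
and the polynomial
$$P(m_1,\dots,m_k)=\prod_{0\leq\rho_1,\dots,\rho_n<4c}F\bigl(\rho_1+l_1(m),\dots,\rho_n+l_n(m)\bigr).$$
Consider the inequalities of Lemma \ref{hankel} for $P$ and $s=1,\dots,3^k$. If one of them fails for some subfactor, then $P$ has an integer zero, and so does $F$.

Conversely, let $(x_1,\dots,x_n)$ be an integer zero of $F$. There are four consecutive integers $\sigma$ with $0\leq x_j-c\sigma<4c$. So we can write $x_j=\rho_j+c\sigma_j$ with $0\leq\rho_j<4c$ and $|\sigma_j|\geq2$. Put
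$$(a_{4j-3},a_{4j-2},a_{4j-1},a_{4j})=(b_j+\sigma_j+1,\ b_j+\sigma_j,\ b_j+1,\ b_j),$$
where $b_j=b+j(2\max_l|\sigma_l|+3)$. For large $b$, the assumptions of Lemma \ref{dihedral} hold. The resulting multiplicities $m_i=cT(a_i)$ satisfy $l_j(m)=c\sigma_j$, and hence $P(m)=0$. So one of the inequalities fails.

Thus $F$ has no integer zero if and only if all the $3^k$ inequalities hold for every finite depth subfactor. This proves the theorem.
\end{proof}

Every subfactor represented by a Hurwitz weed has an intermediate subfactor, and the proof of Theorem \ref{main} depends on this. We expect that the undecidability disappears when the shape of the weed excludes intermediate subfactors.

\begin{conj}
For each fixed bound on the index, there is an algorithm which decides whether a weed whose graphs are paths up to depth $2$ represents a finite depth subfactor with index below that bound.
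\end{conj}

\begin{thebibliography}{99}\footnotesize
\bibitem{AMP} Afzaly, Morrison and Penneys, {\it The classification of subfactors with index at most $5\frac14$}, Mem. Amer. Math. Soc. {\bf 284} (2023).
\bibitem{BH} Bisch and Haagerup, {\it Composition of subfactors: new examples of infinite depth subfactors}, Ann. Sci. \'Ecole Norm. Sup. {\bf 29} (1996).
\bibitem{BNP} Bisch, Nicoara and Popa, {\it Continuous families of hyperfinite subfactors with the same standard invariant}, Internat. J. Math. {\bf 18} (2007).
\bibitem{BW} Bridson and Wilton, {\it The triviality problem for profinite completions}, Invent. Math. {\bf 202} (2015).
\bibitem{BV} Brothier and Vaes, {\it Families of hyperfinite subfactors with the same standard invariant and prescribed fundamental group}, J. Noncommut. Geom. {\bf 9} (2015).
\bibitem{CMS} Calegari, Morrison and Snyder, {\it Cyclotomic integers, fusion categories, and subfactors}, Comm. Math. Phys. {\bf 303} (2011).
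\bibitem{EK} Evans and Kawahigashi, {\it Quantum Symmetries on Operator Algebras}, Oxford University Press, 1998.
\bibitem{FM} Farb and Margalit, {\it A Primer on Mapping Class Groups}, Princeton University Press, 2012.
\bibitem{Ha} Haagerup, {\it Principal graphs of subfactors in the index range $4<[M:N]<3+\sqrt2$}, in: Subfactors, World Scientific, 1994.
\bibitem{HN} Hatami and Norine, {\it Undecidability of linear inequalities in graph homomorphism densities}, J. Amer. Math. Soc. {\bf 24} (2011).
\bibitem{Jo} Jones, {\it Planar algebras, I}, arXiv:math/9909027.
\bibitem{JMS} Jones, Morrison and Snyder, {\it The classification of subfactors of index at most 5}, Bull. Amer. Math. Soc. {\bf 51} (2014).
\bibitem{KSW} Kawahigashi, Sato and Wakui, {\it $(2+1)$-dimensional topological quantum field theory from subfactors and Dehn surgery formula for 3-manifold invariants}, arXiv:math/0208238.
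\bibitem{Kh} Kharlampovich, {\it The universal theory of the class of finite nilpotent groups is undecidable}, Mat. Zametki {\bf 33} (1983).
\bibitem{Ma} Matiyasevich, {\it Hilbert's Tenth Problem}, MIT Press, 1993.
\bibitem{MPPS} Morrison, Penneys, Peters and Snyder, {\it Subfactors of index less than 5, part 2: triple points}, Internat. J. Math. {\bf 23} (2012).
\bibitem{MS} Morrison and Snyder, {\it Subfactors of index less than 5, part 1: the principal graph odometer}, Comm. Math. Phys. {\bf 312} (2012).
\bibitem{NN} B. H. Neumann and H. Neumann, {\it Embedding theorems for groups}, J. London Math. Soc. {\bf 34} (1959).
\bibitem{Or} Ore, {\it Some remarks on commutators}, Proc. Amer. Math. Soc. {\bf 2} (1951).
\bibitem{PT} Penneys and Tener, {\it Subfactors of index less than 5, part 4: vines}, Internat. J. Math. {\bf 23} (2012).
\bibitem{PP} Pimsner and Popa, {\it Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. {\bf 19} (1986).
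\bibitem{Ro} Rotman, {\it An Introduction to the Theory of Groups}, 4th ed., Springer, 1995.
\bibitem{SW} Sato and Wakui, {\it Computations of Turaev-Viro-Ocneanu invariants of 3-manifolds from subfactors}, arXiv:math/0208242.
\bibitem{Sl} Slobodskoi, {\it Undecidability of the universal theory of finite groups}, Algebra i Logika {\bf 20} (1981).
\bibitem{Sn} Snyder, {\it A rotational approach to triple point obstructions}, Anal. PDE {\bf 6} (2013).
\bibitem{TV} Turaev and Virelizier, {\it On two approaches to 3-dimensional TQFTs}, arXiv:1006.3501.
\end{thebibliography}

\end{document}
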